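\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathsf D}
\newcommand{\UU}{\mathscr U}
\newcommand{\CC}{\mathscr C}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}

\begin{document}

\title[Distances and unions of sets of lengths]{Distances and unions of sets of lengths in Krull monoids:\\ almost all class groups, and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Krull monoids, unions of sets of lengths, set of distances, catenary degree, zero-sum sequences}
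\subjclass[2020]{11B30, 11R27, 13A05, 13F05, 20M13}

\begin{abstract}
Let $H$ be a Krull monoid with finite class group $G$ and with a prime divisor in each class, for instance the multiplicative monoid of a ring of algebraic integers. The set of distances $\Delta(H)$ and the unions of sets of lengths $\UU_k(H)$ are known to be intervals. We study their maxima.

We prove that $\Delta(H)=\llb 1,\exp(G)-2\rrb$, and that the catenary degree of $H$ equals $\exp(G)$, whenever $|G|\ge3$ and $\exp(G)^3\ge 3|G|^2$. This determines both invariants for almost all finite abelian groups, and the value of the Davenport constant $\D(G)$ is not needed.

Geroldinger, Grynkiewicz, and Yuan conjectured that $\max\UU_{2k+1}(H)=k\D(G)+\lfloor \D(G)/2\rfloor$ for noncyclic $G$ and all large $k$. We disprove this conjecture. If $G=C_2^4\oplus C_{2n}$ with $n$ odd and large, then for every $k$ the formula is off by a fixed positive fraction of $\D(G)$.
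\end{abstract}

\maketitle

\section{Introduction}\label{1}

Factorization theory grew out of the question of how the class group of a number field governs the factorizations of its integers. The natural setting for this question is a Krull monoid $H$ with finite class group $G$ in which each class contains a prime divisor. We assume $|G|\ge3$, since otherwise all factorizations of an element have the same length.

For $a\in H$, let $\mathsf L(a)$ be the set of lengths of the factorizations of $a$ into atoms. The set of distances $\Delta(H)$ consists of the differences between consecutive elements of the sets $\mathsf L(a)$. For $k\in\N$, we write $\UU_k(H)$ for the union of those $\mathsf L(a)$ that contain $k$, and $\rho_k(H)$ for its maximum. The catenary degree $\mathsf c(H)$ is the least $N$ such that any two factorizations of an element can be joined by a chain of factorizations in which each step replaces at most $N$ atoms by at most $N$ atoms.

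The shape of these sets is well understood. The study of the unions goes back to Chapman and Smith (see \cite{CS}). Fan, Geroldinger, Kainrath, and Tringali \cite{FGKT} characterized, in a very general setting with a finite set of distances, when the unions are almost arithmetical progressions. For our monoids $H$, the sets $\UU_k(H)$ are intervals \cite{FG}, and so is $\Delta(H)$ \cite{GY}. What remains is to find $\max\Delta(H)$ and $\rho_k(H)$ in terms of $G$; see the survey \cite{Ge}.

On the first problem, the basic inequalities are $2+\max\Delta(H)\le\mathsf c(H)\le \D(G)$, where $\D(G)$ is the Davenport constant. The groups with $\mathsf c(H)\ge \D(G)-1$ are the cyclic groups, the elementary $2$-groups, and the groups $C_2^{r-1}\oplus C_4$ and $C_2\oplus C_{2n}$ \cite{GZ}. Apart from these, the exact values that we are aware of concern individual small groups \cite{GGS,GHZ}. The group $C_4^3$ was settled only recently \cite{Small}.

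On the second problem, counting prime divisors gives
\begin{equation}\label{eq:trivial}
\rho_{2k}(H)=k\D(G)\quad\text{and}\quad k\D(G)+1\le\rho_{2k+1}(H)\le k\D(G)+\lfloor \D(G)/2\rfloor .
\end{equation}
Gao and Geroldinger \cite{GG} proved that the lower bound is attained when $G$ is cyclic. Geroldinger, Grynkiewicz, and Yuan \cite{GGY} conjectured that, for every noncyclic $G$ with $\D(G)\ge4$, the upper bound is attained for all large $k$. Fan and Zhong \cite{FZ} proved this when $\D(G)$ equals its classical lower bound $\D^*(G)$. The latter equality fails for many groups; see \cite{Wa,GGWZ} for recent examples.

We contribute to both problems. Section \ref{2} fixes the language of zero-sum sequences and describes the long minimal zero-sum sequences over $C_2^4\oplus C_{2n}$ (Theorem \ref{2.1}), building on ideas of Savchev and Chen \cite{SC}. In Section \ref{3}, we prove an upper bound for $\mathsf c(H)$ that holds for every class group (Theorem \ref{3.2}). It gives $\mathsf c(H)=\exp(G)$ and $\Delta(H)=\llb1,\exp(G)-2\rrb$ for almost all finite abelian groups, and for all groups $C_m\oplus C_n$ with $m\mid n$ and $n\ge4m$ (Corollaries \ref{3.3} and \ref{3.4}). Groups of small exponent, such as $C_n\oplus C_n$, remain open. In Section \ref{4}, we show that the conjecture of Geroldinger, Grynkiewicz, and Yuan is false, even if an error $o(\D(G))$ is allowed (Theorem \ref{4.2}).

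\section{Long minimal zero-sum sequences}\label{2}

We write $\llb x,y\rrb=\{z\in\Z: x\le z\le y\}$, and $C_n$ for a cyclic group of order $n$. Let $G\cong C_{n_1}\oplus\dots\oplus C_{n_r}$ with $1<n_1\mid\dots\mid n_r$. We put $G[2]=\{g\in G:2g=0\}$ and $\D^*(G)=1+\sum_{i=1}^r(n_i-1)$.

A \emph{sequence} over $G$ is an element $S=g_1\cdots g_l$ of the free abelian monoid on $G$. It has length $|S|=l$ and sum $g_1+\dots+g_l$, and homomorphisms are applied to it termwise. It is \emph{zero-sum free} if no non-empty subsequence has sum zero. The sequences with sum zero form a monoid $\mathcal B(G)$. Its atoms are the minimal zero-sum sequences, which we call \emph{atoms over $G$}, and their maximal length is $\D(G)$. Finally, $\eta(G)$ is the least $l$ such that each sequence of length $l$ has a zero-sum subsequence with length in $\llb1,\exp(G)\rrb$. We use two classical results.

\begin{enumerate}[label={\rm (Z\arabic*)}]
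\item\label{Z1} If $G$ is a $p$-group or has rank at most two, then $\D(G)=\D^*(G)$. Moreover, $\eta(C_m\oplus C_n)=2m+n-2$ for $m\mid n$. See \cite[Chapter 5]{GHK}.
\item\label{Z2} In a zero-sum free sequence over $C_n$ of length $l\ge(n+1)/2$, some element occurs at least $2l-n+1$ times \cite{BEN}.
\end{enumerate}

For the rest of this section, $n$ is odd, $E=C_2^5$, and $G=E\oplus C_n\cong C_2^4\oplus C_{2n}$. Let $\pi\colon G\to C_n$ be the projection. Since $n$ is odd, $a/2$ is well defined for $a\in C_n$.

\begin{theorem}\label{2.1}
The following hold for all sufficiently large odd $n$.
\begin{enumerate}[label={\rm (\arabic*)}]
\item Let $U$ be an atom over $G$ with $|U|=2n+5-\delta$, where $\delta\in\Z$ and $\delta\le n/4$. Then there are a generator $a$ of $C_n$ and a decomposition $U=Tg_1^2\cdots g_m^2$ with
\[
\pi(g_1)=\dots=\pi(g_m)=a,\qquad n/2<m<n,\qquad |T|\le\delta+125 .
\]
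\item We have $\D(G)=2n+5$. For every atom $U$ of this length, there is a generator $a$ of $C_n$ such that $\pi(U)=a^{2n-3}(a/2)^7(-a/2)$.
\end{enumerate}
\end{theorem}

The inequality $\D(G)>\D^*(G)=2n+4$ goes back to an example of Baayen \cite{vEB}. Savchev and Chen \cite{SC} determined $\D(G)$ and described the longest atoms, so we claim no novelty for (2). The use of rational coordinates and of a defect is also theirs. We give a complete proof because Section \ref{4} needs this precise form of (2), together with an error term in (1) that is linear in $\delta$.

We prepare the proof with two lemmas. A \emph{weighted system in $\F_2^s$} is a finite family $(x_i,w_i)_{i\in I}$ in $\F_2^s\times\Q$ with $\sum_{i\in I}x_i=0$ that satisfies the two conditions below. Here $\CC=\{c\subseteq I:\sum_{i\in c}x_i=0\}$ and $w(c)=\sum_{i\in c}w_i$.
\begin{enumerate}[label={\rm (W\arabic*)}]
\item\label{W1} $w(c)\ge1$ for every non-empty $c\in\CC$.
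\item\label{W2} $w(c\cap c')\in\Z$ for all $c,c'\in\CC$.
\end{enumerate}
The family $\CC$ is a binary linear code under the symmetric difference $\triangle$, and $I\in\CC$. The integer $|I|-w(I)$ is the \emph{defect} of the system. We say that $\CC$ \emph{separates points} if, for all distinct $i,j\in I$, some $c\in\CC$ contains exactly one of $i$ and $j$.

\begin{lemma}\label{2.2}
A weighted system in $\F_2^s$ with integer weights has defect at most $s$.
\end{lemma}

\begin{proof}
We may assume $I\ne\emptyset$. Let $q>w(I)$ be a power of $2$, and consider the zero-sum sequence $(0,1)^{q-w(I)}\prod_{i\in I}(x_i,w_i)$ over $\F_2^s\oplus\Z/q\Z$. A zero-sum subsequence is given by some $c\in\CC$ and $y\in\llb0,q-w(I)\rrb$ with $q\mid w(c)+y$. Applying \ref{W1} to $c$ and $I\setminus c$, we find that $(c,y)$ is $(\emptyset,0)$ or $(I,q-w(I))$. So the sequence is an atom, and \ref{Z1} gives $q-w(I)+|I|\le q+s$.
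\end{proof}

\begin{lemma}\label{2.3}
Let $s\le4$, and suppose that a weighted system in $\F_2^s$ has defect $d>s$. Then $s=4$, $d=5$, and $\CC$ separates points. Moreover, seven weights equal $1/2$, one equals $-1/2$, and all others equal $1$.
\end{lemma}

\begin{proof}
We use induction on $s+|I|$. If $s=0$, then all weights are integers by \ref{W2}, contrary to Lemma \ref{2.2}. So let $s\ge1$. By induction, every weighted system in a space of dimension $s-1$ has defect at most $s-1<d-1$.

\smallskip\noindent
{\bf 1. Linear forms.} We claim that every non-zero linear form $\varphi$ on $\F_2^s$ satisfies $\varphi(x_i)=1$ for at least four indices $i$. The number of such indices is even. It is not zero, since otherwise the system lies in $\ker\varphi$. Suppose there are exactly two, say $i$ and $j$. Then each $c\in\CC$ contains both or neither of them. Replacing the two members by $(x_i+x_j,w_i+w_j)$ gives a weighted system in $\ker\varphi$ with defect $d-1$, which is impossible. This proves the claim.

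The sets $\{i:\varphi(x_i)=1\}$, for all linear forms $\varphi$, make up the dual code of $\CC$. As this code has no word of size two, $\CC$ separates points.

\smallskip\noindent
{\bf 2. Short words.} Suppose that $\CC$ has a minimal non-empty member $c$ with $|c|\le2$. We show that the weights on $c$ are positive integers. This is clear if $|c|=1$. Let $c=\{i,j\}$, so that $x_i=x_j\ne0$. Since $\CC$ separates points, \ref{W2} gives $w_i,w_j\in\Z$.

Assume $w_j\le0$. Delete $c$ and reduce the other vectors modulo $x_j$. If $c'\subseteq I\setminus c$ has sum zero modulo $x_j$, then $c'$ or $c'\cup\{j\}$ lies in $\CC$. As $w_j$ is a non-positive integer, \ref{W1} and \ref{W2} are inherited. We obtain a weighted system in dimension $s-1$ with defect $d-2+w(c)\ge d-1$, a contradiction. So $w_j\ge1$, and likewise $w_i\ge1$.

Now deleting $c$ leaves a weighted system in $\F_2^s$ with defect $d+w(c)-|c|\ge d$. By induction, $s=4$ and this defect is $5$. Hence $d=5$, the weights on $c$ equal $1$, and the lemma follows in this case.

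\smallskip\noindent
{\bf 3. The remaining case.} Now the $x_i$ are distinct and non-zero. By Lemma \ref{2.2}, there is an $i$ with $w_i\notin\Z$. Suppose that $i\in c\in\CC$ and $|c|=3$. By Step 1, the vectors indexed by $I\setminus c$ span $\F_2^s$. Thus some $c'\in\CC$ satisfies $c\cap c'=\{i\}$, contrary to \ref{W2}. It follows that the vectors of the system are pairwise incongruent modulo $x_i$, so $|I|\le2^{s-1}$. Counting the pairs $(\varphi,j)$ with $\varphi(x_j)=1$, we get
\[
4(2^s-1)\le 2^{s-1}|I|\le4^{s-1}.
\]
Therefore $s=4$ and $|I|=8$. The dual of $\CC$ has length $8$, dimension $4$, and minimum distance at least $4$. So it is the extended Hamming code, which is self-dual. We may thus identify $I$ with $\F_2^3$ in such a way that $\CC$ consists of $\emptyset$, $I$, and the $14$ affine planes.

Every two-element subset of $I$ is an intersection of two planes. By \ref{W2} and $w_i\notin\Z$, all weights lie in $\frac12+\Z$. Furthermore, $1\le w(I)=8-d\le3$, so \ref{W1} gives $|w(c)-w(I\setminus c)|\le1$ for every plane $c$. Parseval's identity on $\F_2^3$ yields
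\[
16\le8\sum_{j\in I}w_j^2=w(I)^2+\sum_{c}\bigl(w(c)-w(I\setminus c)\bigr)^2\le9+7,
\]
where $c$ runs over the seven planes through $0$. Thus $w(I)=3$ and every weight is $\pm1/2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2.1}]
(1) By a \emph{pair} we mean two terms of $U$ with the same component in $E$. The sum of a pair lies in $C_n$. Take a maximal family of disjoint pairs and discard one of them. This leaves $l\ge(|U|-34)/2$ pairs, which do not exhaust $U$.

However their $2l$ terms are arranged into pairs, the $l$ sums form a zero-sum free sequence over $C_n$. Thus $l<n$. Put $t=n-1-l$, so that $2t\le\delta+27$. For large $n$ we have $l\ge(n+1)/2$ and $l>2t+2$. By \ref{Z2}, in each arrangement all but at most $t$ pairs have the same sum. Since $l-t-2>t$, this prevailing sum does not change when two pairs are rearranged. Denote its value for the initial arrangement by $2a$.

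Call a pair \emph{skew} if its projections to $C_n$ are $a+y$ and $a-y$ with $y\ne0$. Suppose that two skew pairs, with parameters $y$ and $y'$, have the same component in $E$. Since $n$ is odd, we may choose the sign of $y'$ so that $y+y'\ne0$. The four terms can then be rearranged into two pairs with sums $2a\pm(y+y')$, neither of which is skew.

Repeating this, we reach an arrangement with at most $32$ skew pairs and at most $t$ pairs whose sum is not $2a$. Each of the other pairs has the form $g_i^2$ with $\pi(g_i)=a$. Let $m$ be their number, and let $T$ be the rest of $U$. Then
\[
|T|\le34+2t+64\le\delta+125\quad\text{and}\quad n>m\ge n-\delta-60>n/2 .
\]
As $(2a)^m$ is zero-sum free, $a$ generates $C_n$.

\smallskip
(2) Write $E=\F_2^4\oplus\langle e\rangle$, let $a$ generate $C_n$, and put $g=e+a$. For $i\in\F_2^3$, put $x_i=(1,i)\in\F_2^4$. Define $t_0=x_0+e-a/2$ and $t_i=x_i+a/2$ for $i\ne0$. A proper non-empty subsum of the $t_i$ lies in $\langle g\rangle$ only if it is indexed by an affine plane, and then it equals $g$ or $2g$. The total sum is $3g$. Hence $g^{2n-3}\prod_it_i$ is an atom, and $\D(G)\ge2n+5$.

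Conversely, let $U$ be an atom with $|U|=2n+5-\delta$ and $\delta\le0$. Take $a$ and $U=Tg_1^2\cdots g_m^2$ as in (1), and write $T=\prod_{i\in I}t_i$. Then $1\le|I|\le125$. Since $2m>n$, not all $g_i$ equal $a$. So we may assume that $g=g_1=e+a$ with $0\ne e\in E$. Then $\langle g\rangle=\langle e\rangle\oplus C_n$ and $G/\langle g\rangle\cong\F_2^4$. Let $x_i$ be the class of $t_i$ in this quotient, and let $\CC$ be the associated code.

For non-empty $c\in\CC$, define $w(c)\in\llb1,2n\rrb$ by $\sum_{i\in c}t_i=w(c)g$, and put $w(\emptyset)=0$. Then $w(I)=2n-2m$, whence
\begin{equation}\label{eq:defect}
|I|-w(I)=5-\delta\ge5 .
\end{equation}
For each $y\in\llb0,2m\rrb$, the sequence $g_1^2\cdots g_m^2$ has a subsequence with sum $yg$, because $2g_i=2g$ for all $i$. Since $U$ is an atom, it follows that $w(c)<2n-2m$ for $c\ne I$. In particular, $w(c)\le125$ for all $c\in\CC$.

We claim that, for large $n$, there are $w_i\in\Q$ with $w(c)=\sum_{i\in c}w_i$ for all $c\in\CC$. Up to renaming the indices, there are only finitely many possibilities for $(I,\CC,w)$, independently of $n$. For each possibility in which this linear system has no solution, fix integers $\mu_c$ with
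\[
\sum_{c\in\CC}\mu_c\mathbf 1_c=0\quad\text{and}\quad\sum_{c\in\CC}\mu_cw(c)\ne0,
\]
where $\mathbf 1_c$ is the indicator function of $c$. If such a possibility arises from $U$, then the first equation shows that $2n$ divides the second sum. This cannot happen for large $n$, and the claim follows.

Comparing components in $E$ gives $w(c\triangle c')\equiv w(c)+w(c')\pmod2$ for $c,c'\in\CC$. Since $2w(c\cap c')=w(c)+w(c')-w(c\triangle c')$, condition \ref{W2} holds. So $(x_i,w_i)_{i\in I}$ is a weighted system, and Lemma \ref{2.3} applies by \eqref{eq:defect}. In particular $\delta=0$, which proves $\D(G)=2n+5$.

As $\CC$ contains $I$ and separates points, any two coordinate functions on $\CC$ are linearly independent over $\F_2$. Therefore
\[
|\CC|\,\mathbf 1_{\{i\}}=2\sum_{c\in\CC}\bigl(2\cdot\mathbf 1_c(i)-1\bigr)\mathbf 1_c\qquad\text{for each } i\in I .
\]
Together with $\sum_{j\in c}\pi(t_j)=w(c)a$, this gives $|\CC|\pi(t_i)=(|\CC|w_i)a$. Since $|\CC|$ is a power of $2$, we obtain $\pi(t_i)=w_ia$. The list of weights in Lemma \ref{2.3} now gives the stated form of $\pi(U)$.
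\end{proof}

\section{The set of distances and the catenary degree}\label{3}

In this section, $G$ is any finite abelian group with $|G|\ge3$, and $H$ is a Krull monoid with class group $G$ and a prime divisor in each class. The monoids $H$ and $\mathcal B(G)$ have the same sets of lengths and the same catenary degree \cite[Section 3.4]{GHK}. Let $\daleth(G)$ be the maximum of $\min(\mathsf L(UV)\setminus\{2\})$ over all atoms $U,V$ over $G$ with $\mathsf L(UV)\ne\{2\}$. We have
\begin{equation}\label{eq:GGS}
3\le2+\max\Delta(H)\le\mathsf c(H)\le\max\bigl\{\lfloor \D(G)/2\rfloor+1,\ \daleth(G)\bigr\}.
\end{equation}
The first two inequalities are standard \cite{GHK}, and the last is due to Geroldinger, Grynkiewicz, and Schmid \cite[Theorem 4.2]{GGS}.

To bound $\daleth(G)$, we change the signs of the terms of $V$. A short zero-sum subsequence of $U(-V)$ describes a small exchange of terms between $U$ and $V$, and a small exchange can produce only few atoms.

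\begin{proposition}\label{3.1}
Let $U,V$ be atoms over $G$ with $\mathsf L(UV)\ne\{2\}$, and let $\ell=\min(\mathsf L(UV)\setminus\{2\})$. If $\ell>\exp(G)$, then
\[
4\ell\le|U|+|V|+\eta(G)+|G[2]|-2 .
\]
\end{proposition}

\begin{proof}
Put $n=\exp(G)$. Write $U=\prod_{x\in P}g_x$ and $V=\prod_{x\in Q}g_x$ with disjoint index sets, and put $I=P\cup Q$. For $Y\subseteq I$, let $\sigma(Y)=\sum_{x\in Y}g_x$. We call $Y$ an atom if $\prod_{x\in Y}g_x$ is one, and we call $Y$ \emph{balanced} if $\sigma(Y\cap P)=\sigma(Y\cap Q)$. Fix a partition of $I$ into atoms $W_1,\dots,W_\ell$, and note that $\ell\ge3$. We prove three assertions.

\begin{enumerate}
\item[({\bf A1})] In a partition of $I$ into at least three atoms, every part meets both $P$ and $Q$.
\item[({\bf A2})] If $Y$ is balanced and $|Y|<\ell$, then every $W_i$ meets both $P\triangle Y$ and its complement.
\item[({\bf A3})] Let $X$ be the union of those sets $W_i\cap P$ and $W_i\cap Q$ that have exactly one element. The family $\mathscr Y$ of balanced sets $Y\subseteq X$ with $1\le|Y|\le n$ has at most $|G[2]|-1$ members.
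\end{enumerate}

\noindent\emph{Proof of} ({\bf A1}). An atom contained in $P$ equals $P$. Its complement is then the atom $Q$, so the partition has only two parts. The same applies with $P$ and $Q$ interchanged.

\smallskip\noindent\emph{Proof of} ({\bf A2}). Both $Z=P\triangle Y$ and $I\setminus Z$ have sum zero. Suppose that one of them contains $W_i$. Partition $Z$ and $I\setminus Z$ into atoms, using $W_i$ as one of the parts. Since $I\setminus W_i$ is non-empty and is not an atom, there are at least three parts. By ({\bf A1}), each part of $Z$ meets $Z\cap Q=Y\cap Q$, and each part of $I\setminus Z$ meets $P\setminus Z=Y\cap P$. So there are at most $|Y|<\ell$ parts, contrary to the choice of $\ell$.

\smallskip\noindent\emph{Proof of} ({\bf A3}). Let $Y\in\mathscr Y$ and $x\in Y\cap P$, say $W_i\cap P=\{x\}$. By ({\bf A2}), the set $P\triangle Y$ meets $W_i$. As it does not contain $x$, there is some $y\in W_i\cap Q\cap Y$. Since $y\in X$, we get $W_i=\{x,y\}\subseteq Y$. For $x\in Y\cap Q$, the same argument applies to the complement of $P\triangle Y$. Thus every member of $\mathscr Y$ is a union of two-element sets $W_i$.

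In particular, $\sigma(Y)=0$ and $|Y\cap P|=|Y\cap Q|\le n/2$. Hence the element $h(Y)=\sigma(Y\cap P)=\sigma(Y\cap Q)$ lies in $G[2]$. It is non-zero, because $P$ is an atom and $0<|Y\cap P|<\ell\le|P|$.

If $Y,Y'\in\mathscr Y$ and $h(Y)=h(Y')$, then $(Y\cap P)\cup(Y'\cap Q)$ belongs to $\mathscr Y$. So this set is also a union of sets $W_i$, which forces $Y=Y'$. Therefore $h$ embeds $\mathscr Y$ into $G[2]\setminus\{0\}$.

\smallskip
Now remove from $X$ one element of each member of $\mathscr Y$, and call the remaining set $X'$. The sequence $\prod_{x\in X'\cap P}g_x\prod_{x\in X'\cap Q}(-g_x)$ has no zero-sum subsequence with length in $\llb1,n\rrb$. By ({\bf A3}), we obtain $|X|\le\eta(G)+|G[2]|-2$. On the other hand, the $2\ell$ sets $W_i\cap P$ and $W_i\cap Q$ are non-empty by ({\bf A1}), and exactly $|X|$ of them are singletons. Thus $|U|+|V|\ge4\ell-|X|$, and the proposition follows.
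\end{proof}

\begin{theorem}\label{3.2}
We have
\[
\mathsf c(H)\le\max\Bigl\{\exp(G),\ \tfrac14\bigl(2\D(G)+\eta(G)+|G[2]|-2\bigr)\Bigr\}.
\]
In particular, if
\begin{equation}\label{eq:cond}
2\D(G)+\eta(G)+|G[2]|\le4\exp(G)+5,
\end{equation}
then $\mathsf c(H)=\exp(G)$ and $\Delta(H)=\llb1,\exp(G)-2\rrb$.
\end{theorem}

\begin{proof}
Put $n=\exp(G)$, and let $B$ be the maximum in the statement. Proposition \ref{3.1} gives $\daleth(G)\le B$. If $\eta(G)+|G[2]|\ge6$, then also $\D(G)/2+1\le B$. Otherwise, $3\le \D(G)\le\eta(G)\le4$ and $|G[2]|\le2$, so that $\D(G)/2+1\le3\le n\le B$. The bound now follows from \eqref{eq:GGS}.

Suppose that \eqref{eq:cond} holds. Then $B<n+1$, so $3\le 2+\max\Delta(H)\le\mathsf c(H)\le n$. Since $G$ contains a copy of $C_n$, every set of lengths of $\mathcal B(C_n)$ is one of $\mathcal B(G)$. Moreover, $\Delta(\mathcal B(C_n))=\llb1,n-2\rrb$ by \cite[Theorem 6.7.1]{GHK}. Both equalities follow.
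\end{proof}

\begin{corollary}\label{3.3}
We have $\mathsf c(H)=\exp(G)$ and $\Delta(H)=\llb1,\exp(G)-2\rrb$ in each of the following cases.
\begin{enumerate}[label={\rm (\arabic*)}]
\item $G\cong C_m\oplus C_n$ with $m\mid n$ and $n\ge4m$.
\item $G$ is a $p$-group of odd order with $\D^*(G)\le\frac54\exp(G)+1$.
\item $\exp(G)^3\ge3|G|^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
We put $n=\exp(G)$ and verify \eqref{eq:cond}.

(1) By \ref{Z1} and $|G[2]|\le4$, the left side of \eqref{eq:cond} is at most $4m+3n\le4n$.

(2) By \ref{Z1}, we have $\D(G)\le\frac54n+1\le2n-1$. For $p$-groups with $\D(G)\le2n-1$, Luo \cite{Lu} proved that $\eta(G)=2\D(G)-n$. So the left side of \eqref{eq:cond} is $4\D(G)-n+1\le4n+5$.

(3) Write $G=K\oplus C_n$, and put $h=|K|$ and $m=\exp(K)\le h$. The hypothesis says that $n\ge3h^2$. The group $mG$ is cyclic of order $n/m$, and $G/mG$ has exponent $m$ and order $mh$. Every finite abelian group $A$ satisfies $\eta(A)\le|A|$ \cite[Section 5.7]{GHK}.

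From a sequence over $G$ of length $n-m+mh$, we can therefore successively extract $n/m$ disjoint non-empty subsequences, each of length at most $m$ and with sum in $mG$. The product of some non-empty subfamily of them has sum zero and length at most $n$. Thus $\D(G)\le\eta(G)\le n+m(h-1)$. As $|G[2]|\le2h$, the left side of \eqref{eq:cond} is at most $3n+3h(h-1)+2h\le4n$.
\end{proof}

\begin{corollary}\label{3.4}
Among the isomorphism classes of abelian groups $G$ with $3\le|G|\le x$, the proportion for which $\mathsf c(H)=\exp(G)$ and $\Delta(H)=\llb1,\exp(G)-2\rrb$ tends to $1$ as $x\to\infty$.
\end{corollary}

\begin{proof}
Let $\alpha(N)$ be the number of abelian groups of order $N$. Let $q(N)$ be the powerful part of $N$, that is, the product of the prime powers $p^j\,\|\,N$ with $j\ge2$. Then $\alpha$ is multiplicative, $\alpha(N)=\alpha(q(N))$, and $\alpha(p^j)$ is the number of partitions of $j$. Hence
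\[
\sum_{q\text{ powerful}}\frac{\alpha(q)}q=\prod_p\Bigl(1+\sum_{j\ge2}\frac{\alpha(p^j)}{p^j}\Bigr)<\infty .
\]
Suppose that $G$ has order $N$ and does not satisfy Corollary \ref{3.3}(3). Every prime divisor of $h=N/\exp(G)$ divides $\exp(G)$, so $h\mid q(N)$. It follows that $N<3h^3\le3q(N)^3$. For each fixed $y$, the number of such groups of order at most $x$ is therefore at most
\[
\sum_{N<3y^3}\alpha(N)+x\sum_{q>y,\ q\text{ powerful}}\frac{\alpha(q)}q .
\]
Since $y$ is arbitrary, this number is $o(x)$. There is at least one abelian group of each order, and the assertion follows.
\end{proof}

\begin{remarks}\label{3.5}
(1) The constant $5$ in \eqref{eq:cond} cannot be increased. For $G=C_2^2$, the left side equals $14=4\exp(G)+6$, while $\mathsf c(H)=3$.

(2) By \cite{GGS}, we always have $\mathsf c(H)\ge\max\{n_r,1+\sum_{i=1}^r\lfloor n_i/2\rfloor\}$. For $G$ of odd order, this gives $\mathsf c(H)>\exp(G)$ as soon as $\D^*(G)>2\exp(G)$. So the hypothesis of Corollary \ref{3.3}(2) has the right order of magnitude.

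(3) The lower bound in (2) is not the true value for all groups. Let $m\ge3$ and $\Lambda=2m\Z^3+\Z(m,m,m)$. Let $e_1,e_2,e_3$ be the images of the unit vectors in $G=\Z^3/\Lambda\cong C_m\oplus C_{2m}^2$. The only points of $\Lambda$ in the cube $\llb-m,m\rrb^3$ are its center and its vertices. Hence $U=(e_1e_2e_3)^m$ is an atom and $\mathsf L(U(-U))=\{2,3m\}$. Thus $\mathsf c(H)\ge3m>1+\lfloor m/2\rfloor+2m$.
\end{remarks}

\section{Class groups not satisfying the conjectured formula for $\rho_{2k+1}$}\label{4}

We return to $G=C_2^5\oplus C_n$, with $n$ odd and large, and to the projection $\pi\colon G\to C_n$. The upper bound in \eqref{eq:trivial} is attained only if an odd number of atoms of almost maximal length have a product whose terms almost all cancel in pairs $g,-g$. We use a norm to measure how far a sequence is from such cancellation.

Let $A$ be the group of functions $f\colon C_n\to\Z$ with $f(-b)=-f(b)$ for all $b$, and put $\|f\|=\frac12\sum_{b\in C_n}|f(b)|$. For $b\in C_n$, let $[b]=\mathbf 1_{\{b\}}-\mathbf 1_{\{-b\}}\in A$. Choosing one element from each set $\{b,-b\}$ with $b\ne0$ gives a basis of $A$ for which $\|\cdot\|$ is the $\ell^1$-norm. In particular,
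\begin{equation}\label{eq:parity}
\bigl\|[a_1]+\dots+[a_j]\bigr\|\equiv j\pmod 2\qquad\text{for all } a_1,\dots,a_j\in C_n\setminus\{0\}.
\end{equation}
For a sequence $S=g_1\cdots g_l$ over $G$, put $\Phi(S)=\sum_{i=1}^l[\pi(g_i)]$. Then $\Phi(SS')=\Phi(S)+\Phi(S')$ and $\|\Phi(S)\|\le|S|$. Finally, define an endomorphism $M$ of $A$ by
\[
(Mf)(b)=(2n-3)f(b)+6f(2b).
\]
Thus $M[a]=(2n-3)[a]+6[a/2]$. Since $b\mapsto2b$ permutes $C_n$, the triangle inequality gives
\begin{equation}\label{eq:expand}
\|Mf\|\ge(2n-9)\|f\|\qquad\text{for all } f\in A .
\end{equation}

\begin{proposition}\label{4.1}
Let $n$ be odd and sufficiently large. For every atom $U$ over $G$, there is a non-zero $a\in C_n$ such that
\[
\bigl\|\Phi(U)-M[a]\bigr\|\le251\bigl(\D(G)-|U|\bigr).
\]
\end{proposition}

\noindent\emph{Comment.} It is essential that the right side has no constant term, because we shall add up an unbounded number of these inequalities.

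\begin{proof}
Put $\delta=\D(G)-|U|=2n+5-|U|$. If $\delta=0$, then Theorem \ref{2.1}(2) provides a generator $a$ with $\Phi(U)=M[a]$.

If $1\le\delta\le n/4$, take $a$, $m$, and $T$ as in Theorem \ref{2.1}(1). Then $\Phi(U)=2m[a]+\Phi(T)$ and
\[
|2m-(2n-3)|=\bigl|8-\delta-|T|\bigr|\le2\delta+117 .
\]
Hence $\|\Phi(U)-M[a]\|\le(2\delta+117)+(\delta+125)+6\le251\delta$.

If $\delta>n/4$, then every non-zero $a$ satisfies $\|\Phi(U)-M[a]\|\le4n+8\le251\delta$.
\end{proof}

\begin{theorem}\label{4.2}
Let $n$ be odd and sufficiently large, and let $H$ be a Krull monoid with class group $G\cong C_2^4\oplus C_{2n}$ and a prime divisor in each class. Then
\[
\rho_{2k+1}(H)\le k\D(G)+\Bigl(\frac12-\frac1{600}\Bigr)\D(G)\qquad\text{for every } k\in\N .
\]
In particular, there is no $k\in\N$ with $\rho_{2k+1}(H)=k\D(G)+\lfloor \D(G)/2\rfloor$, and the conjecture of Geroldinger, Grynkiewicz, and Yuan is false.
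\end{theorem}

\noindent\emph{Comment.} By Claborn's Realization Theorem \cite[Theorem 3.7.8]{GHK}, there are Dedekind domains whose multiplicative monoids satisfy these hypotheses. The groups in the theorem have order $32n$, and there are $O(x)$ abelian groups of order at most $x$. So the conjecture fails for a positive proportion of all finite abelian groups. We have not optimized the constant $1/600$, and we do not determine the eventual value of $\rho_{2k+1}(H)-k\D(G)$.

\begin{proof}
We work in $\mathcal B(G)$ and put $D=\D(G)=2n+5$. Let
\begin{equation}\label{eq:relation}
U_1\cdots U_{2k+1}=W_1\cdots W_\ell ,
\end{equation}
where all factors are atoms over $G$. The only atom containing the term $0$ is the sequence $0$ itself, and all other atoms have length at least two. So if $0$ occurs $z\ge1$ times in the product, then $\ell\le z+(2k+1-z)D/2\le kD+1$, and we are done.

Assume now that $0$ does not occur. The integers $\delta_i=D-|U_i|$ and $\varepsilon_j=|W_j|-2$ are non-negative, and comparing lengths in \eqref{eq:relation} gives
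\begin{equation}\label{eq:loss}
\sum_{i=1}^{2k+1}\delta_i+\sum_{j=1}^\ell\varepsilon_j=(2k+1)D-2\ell .
\end{equation}
If $\varepsilon_j=0$, then $W_j=g(-g)$ for some $g\in G$, so $\Phi(W_j)=0$. Otherwise $|W_j|\le3\varepsilon_j$. In both cases, $\|\Phi(W_j)\|\le3\varepsilon_j$.

For each $U_i$, choose $a_i$ as in Proposition \ref{4.1}, and put $f=[a_1]+\dots+[a_{2k+1}]$. By \eqref{eq:parity}, we have $\|f\|\ge1$. Applying $\Phi$ to \eqref{eq:relation}, we obtain
\[
Mf=\sum_{i=1}^{2k+1}\bigl(M[a_i]-\Phi(U_i)\bigr)+\sum_{j=1}^\ell\Phi(W_j).
\]
Together with \eqref{eq:expand} and \eqref{eq:loss}, this yields
\[
D-14=2n-9\le\|Mf\|\le251\sum_{i=1}^{2k+1}\delta_i+3\sum_{j=1}^\ell\varepsilon_j\le251\bigl((2k+1)D-2\ell\bigr).
\]
Therefore $\ell\le kD+D/2-(D-14)/502$. Since $(D-14)/502\ge D/600$ for $D\ge86$, the stated bound follows. For $D>300$, this bound is smaller than $kD+\lfloor D/2\rfloor$.
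\end{proof}

\begin{thebibliography}{99}

\bibitem{BEN} J.~D. Bovey, P. Erd\H{o}s, and I. Niven, \emph{Conditions for a zero sum modulo $n$}, Canad. Math. Bull. \textbf{18} (1975), 27--29.

\bibitem{CS} S.~T. Chapman and W.~W. Smith, \emph{Generalized sets of lengths}, J. Algebra \textbf{200} (1998), 449--471.

\bibitem{vEB} P. van Emde Boas, \emph{A combinatorial problem on finite abelian groups II}, Report ZW-1969-007, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{FGKT} Y. Fan, A. Geroldinger, F. Kainrath, and S. Tringali, \emph{Arithmetic of commutative semigroups with a focus on semigroups of ideals and modules}, arXiv:1612.03116.

\bibitem{FZ} Y. Fan and Q. Zhong, \emph{Products of $k$ atoms in Krull monoids}, Monatsh. Math. \textbf{181} (2016), 779--795.

\bibitem{FG} M. Freeze and A. Geroldinger, \emph{Unions of sets of lengths}, Funct. Approx. Comment. Math. \textbf{39} (2008), 149--162.

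\bibitem{GG} W. Gao and A. Geroldinger, \emph{On products of $k$ atoms}, Monatsh. Math. \textbf{156} (2009), 141--157.

\bibitem{GGWZ} W. Gao, A. Geroldinger, G. Wang, and X. Zeng, \emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, arXiv:2611.24775.

\bibitem{Ge} A. Geroldinger, \emph{Sets of lengths}, Amer. Math. Monthly \textbf{123} (2016), 960--988.

\bibitem{GGS} A. Geroldinger, D.~J. Grynkiewicz, and W.~A. Schmid, \emph{The catenary degree of Krull monoids I}, J. Th\'eor. Nombres Bordeaux \textbf{23} (2011), 137--169.

\bibitem{GGY} A. Geroldinger, D.~J. Grynkiewicz, and P. Yuan, \emph{On products of $k$ atoms II}, Mosc. J. Comb. Number Theory \textbf{5} (2015).

\bibitem{GHZ} A. Geroldinger, B. Hackl, and Q. Zhong, \emph{The system of length sets of transfer Krull monoids over $C_3\oplus C_3\oplus C_3$}, arXiv:2611.21699.

\bibitem{GHK} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Pure and Applied Mathematics, vol. 278, Chapman \& Hall/CRC, 2006.

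\bibitem{GY} A. Geroldinger and P. Yuan, \emph{The set of distances in Krull monoids}, Bull. Lond. Math. Soc. \textbf{44} (2012), 1203--1208.

\bibitem{GZ} A. Geroldinger and Q. Zhong, \emph{The catenary degree of Krull monoids II}, J. Aust. Math. Soc. \textbf{98} (2015), 324--354.

\bibitem{Lu} S. Luo, \emph{Short zero-sum sequences over abelian $p$-groups of large exponent}, J. Number Theory \textbf{177} (2017), 28--36.

\bibitem{SC} S. Savchev and F. Chen, \emph{Long minimal zero-sum sequences in the groups $C_2^{r-1}\oplus C_{2k}$}, Integers \textbf{14} (2014), Paper A23.

\bibitem{Wa} G. Wang, \emph{Disproving conjectures on the Davenport and Narkiewicz constants}, arXiv:2609.29878.

\bibitem{Small} \emph{On the arithmetic of Krull monoids with small class groups}, preprint, arXiv:2612.09651.

\end{thebibliography}

\end{document}
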